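\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\car}{\curvearrowright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of cocycle superrigidity]
{A short proof of cocycle superrigidity \\ for profinite actions of irreducible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Drimbe, Ioana and Peterson on virtual cocycle superrigidity for profinite translation actions of lattices in products of two locally compact groups. The proof applies one averaging lemma twice. The first application shows that nearby cocycles are cohomologous, and the second produces the untwisting map.
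\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Since the work of R.~Zimmer \cite{Zi84}, a principal way to prove orbit equivalence rigidity for a probability measure preserving (p.m.p.) action has been to classify its cocycles. For arbitrary countable target groups, this was first achieved by S.~Popa, for Bernoulli actions of property (T) groups and of product groups \cite{Po07,Po08}. Profinite actions carry extra cocycles coming from their finite quotients. A.~Ioana showed that, for property (T) groups, there are no others up to cohomology \cite{Io11}, and A.~Furman gave a second proof which also applies to compact actions \cite{Fu11}. Product groups were treated by D.~Gaboriau, A.~Ioana and R.~Tucker-Drob \cite{GITD19}, and irreducible lattices such as $\mathrm{SL}_2(\mathbb Z[1/p])$ by D.~Drimbe, A.~Ioana and J.~Peterson \cite{DIP23}. The last result was extended to dense subgroups of non-compact groups by D.~Drimbe and S.~Vaes \cite[Theorem C]{DV23}.

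The purpose of this note is to simplify the proof of the main theorem of \cite{DIP23}. We use no result from the papers above. The ideas that we borrow from them are listed in Remark \ref{credit}.

We first fix terminology. Let $H\car(X,\mu)$ be a p.m.p.\ action of a locally compact second countable (l.c.s.c.) group on a standard probability space. It is {\it strongly ergodic} if $\mu(E_k)(1-\mu(E_k))\to0$ whenever $E_k\subset X$ are measurable sets with $\mu(hE_k\triangle E_k)\to0$ uniformly for $h$ in compact sets. A {\it cocycle} into a countable group $\Delta$ is a measurable map $w:H\times X\to\Delta$ with $w(gh,x)=w(g,hx)w(h,x)$ for all $g,h\in H$ and almost every $x$. For measurable $\varphi:X\to\Delta$, the cocycle $\varphi(hx)^{-1}w(h,x)\varphi(x)$ is said to be {\it cohomologous} to $w$. Induced actions are recalled in Section \ref{sec2}.

\begin{main}[{\cite[Theorem A]{DIP23}}]\label{A}
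Let $G_1,G_2$ be compactly generated l.c.s.c.\ groups and $\Gamma$ a lattice in $G=G_1\times G_2$. Let $K=\varprojlim K_n$ be a profinite group containing $\Gamma$ densely, with Haar measure $m_K$ and finite quotients $r_n:K\to K_n$. Denote by $\alpha$ the action $\Gamma\car(K,m_K)$ by left translations. Suppose that, under $\Ind_\Gamma^G(\alpha)$, the group $G_1$ acts strongly ergodically and $G_2$ acts ergodically.

Then every cocycle $w:\Gamma\times K\to\Delta$ into a countable group is cohomologous to $w_0\circ(\mathrm{id}_\Gamma\times r_n)$, for some $n$ and some cocycle $w_0:\Gamma\times K_n\to\Delta$.
\end{main}

The group $G$ enters only through the following local rigidity statement, in which profiniteness plays no role. For its property (T) counterpart, see \cite[Section 4]{Fu07}.

\begin{main}\label{B}
Let $\Gamma<G=G_1\times G_2$ be as above, and let $\alpha$ be any p.m.p.\ action $\Gamma\car(Y,\nu)$ whose induced action is strongly ergodic for $G_1$ and ergodic for $G_2$. Then there are a finite set $F\subset\Gamma$ and $\delta>0$ with the following property.

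If $w_1,w_2:\Gamma\times Y\to\Delta$ are cocycles into a countable group and
\[
\nu(\{y\mid w_1(\gamma,y)\ne w_2(\gamma,y)\})\le\delta\quad\text{for all }\gamma\in F,
\]
then there is a measurable $f:Y\to\Delta$ such that $\nu(\{f\ne e\})\le1/4$ and
\[
w_1(\gamma,y)f(y)=f(\gamma y)w_2(\gamma,y)\quad\text{for all $\gamma\in\Gamma$ and almost every $y\in Y$.}
\]
\end{main}

The application to $\mathrm{SL}_2(\mathbb Z[S^{-1}])$ in \cite[Corollary B]{DIP23} requires passing from $K$ to its homogeneous spaces, which is done there by a separate argument. Our proof of Theorem \ref{A} covers this case as well.

\begin{mcor}\label{C}
In the setting of Theorem \ref{A}, let $M<K$ be a closed subgroup. Then every cocycle $\Gamma\times K/M\to\Delta$ into a countable group is cohomologous to one which factors through $\Gamma\times K_n/r_n(M)$, for some $n$.
\end{mcor}

\begin{remark}\label{credit}
The argument of Lemma \ref{vote} is taken from the proof of \cite[Lemma 2.1]{Io11}, which builds on \cite{Po07,Fu07}. The use of the two commuting factors in Steps 2 and 3 of the proof of Theorem \ref{B} is due to Gaboriau and Tucker-Drob \cite{GTD16}. It was adapted to cocycles in \cite[Lemma 3.1]{GITD19} and \cite[Lemma 2.4 and Section 3]{DIP23}. Comparing $w$ with its right translates, and the identity \eqref{law} below, come from \cite[Theorem 5.21]{Fu11}.

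The simplification comes from two changes. First, \cite{DIP23} untwists the induced cocycle over $G_2$, shrinks the open subgroup of $K$ to accommodate $G_1$, and then transfers the result to $\Gamma$ by a lemma on induced cocycles \cite[Lemma 3.1]{DIP23}. We return to $\Gamma$ {\it before} untwisting. All that has to be transferred is then an invariant set, and the open subgroup is chosen only once.

Second, in \cite{Fu11,DIP23} the untwisting map is obtained by evaluating a family of maps $f_t(x)$, $t\in K$ small, at a generic point $x$. This needs joint measurability in $(t,x)$. We obtain the untwisting map by applying Lemma \ref{vote} again. That lemma holds for abstract groups, so no regularity in $t$ is needed.
\end{remark}

\section{Local rigidity via induced actions}\label{sec2}

In this section we prove the averaging lemma and deduce Theorem \ref{B}. Sets and maps are measurable, and are identified when they agree almost everywhere.

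\begin{notation}
Let $(X,\mu)$ be a standard probability space and $\Delta$ a countable group. Equip $X\times\Delta$ with the product $\lambda$ of $\mu$ and the counting measure.
\begin{itemize}
\item A {\it graph} is a set $A\subset X\times\Delta$ with at most one point over each $x\in X$. Its projection $\dom A\subset X$ satisfies $\mu(\dom A)=\lambda(A)$. We call $A$ {\it full} if $\lambda(A)=1$, that is, if $A$ is the graph of a map $X\to\Delta$. We put $B=X\times\{e\}$.
\item $\mathcal G(X)$ is the group of transformations $T(x,a)=(\theta(x),\sigma_x(a))$ of $X\times\Delta$, where $\theta$ is an automorphism of $(X,\mu)$ and each $\sigma_x$ is a permutation of $\Delta$. These preserve $\lambda$ and take graphs to graphs.
\item For $T\in\mathcal G(X)$ we put $|T|=\lambda(B\setminus TB)=\mu(\{x\mid\sigma_x(e)\ne e\})$. Then $|T^{-1}|=|T|$ and $|ST|\le|S|+|T|$.
\end{itemize}
\end{notation}

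\begin{lemma}\label{vote}
Let $H$ be a subgroup of $\mathcal G(X)$ with $|T|\le\varepsilon$ for all $T\in H$. Then there is an $H$-invariant graph $A$ with $\lambda(B\setminus A)\le2\varepsilon$.
\end{lemma}

{\it Proof.} Let $\eta$ be the element of least norm in the closed convex hull of $\{\mathbf 1_{TB}\mid T\in H\}$ in $L^2(\lambda)$. By uniqueness, $\eta$ is $H$-invariant. It inherits from the functions $\mathbf 1_{TB}$ the closed convex conditions
\[
\eta\ge0,\qquad \sum_{a\in\Delta}\eta(x,a)\le1\ \text{ for almost every $x$},\qquad \int_B(1-\eta)\,d\lambda\le\varepsilon.
\]
By the first two, the invariant set $A=\{\eta>1/2\}$ is a graph. Since $1-\eta$ is non-negative, and is at least $1/2$ on $B\setminus A$, the third gives $\lambda(B\setminus A)\le2\varepsilon$. \hfill$\blacksquare$

\medskip

We now recall induction. Let $m$ be the invariant probability measure on $G/\Gamma$ and $p:G/\Gamma\to G$ a Borel section. For $g\in G$ and $s\in G/\Gamma$, put $c(g,s)=p(gs)^{-1}gp(s)\in\Gamma$. A measure preserving action of $\Gamma$ on a $\sigma$-finite space $Z$ {\it induces} the action of $G$ on $G/\Gamma\times Z$ given by $g(s,z)=(gs,c(g,s)z)$. We will use the following standard fact:
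\begin{equation}\label{ind}
\text{every $G$-invariant $A\subset G/\Gamma\times Z$ equals $G/\Gamma\times A_0$ for a $\Gamma$-invariant $A_0\subset Z$.}
\end{equation}
To see this, note that $(s,\gamma)\mapsto p(s)\gamma$ identifies $G/\Gamma\times\Gamma$ with $G$ as a measure space. The map $q:G\times Z\to G/\Gamma\times Z$ given by $q(p(s)\gamma,z)=(s,\gamma z)$ pulls back null sets to null sets and satisfies $q(hg,z)=hq(g,z)$. So $q^{-1}(A)$ is invariant under left translations, hence equals some $G\times A_0$ by Fubini's theorem. By the definition of $q$, this says that $A=G/\Gamma\times\gamma A_0$ for every $\gamma\in\Gamma$, which proves \eqref{ind}.

\subsection*{Proof of Theorem \ref{B}}
Put $(X,\mu)=(G/\Gamma\times Y,m\times\nu)$. Since $G_1\car X$ is strongly ergodic, there are a compact set $Q_1\subset G_1$ and $0<\delta<1/16$ such that, for all $E\subset X$,
\begin{equation}\label{gap}
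\sup_{g\in Q_1}\mu(E\setminus gE)\le4\delta\quad\Longrightarrow\quad\mu(E)\notin[3/4,7/8].
\end{equation}
Enlarge $Q_1$ so that it generates $G_1$ and contains $e$. Let $Q_2$ be a compact generating set of $G_2$, and put $Q=Q_1\cup Q_2$. Choose a compact set $C\subset G$ with $m(p^{-1}(C))\ge1-\delta/2$, and let $F$ be the finite set $\Gamma\cap C^{-1}QC$.

Given $w_1,w_2$ as in the statement, let $\Gamma$ act on $Y\times\Delta$ by
\[
\gamma(y,a)=(\gamma y,\,w_1(\gamma,y)\,a\,w_2(\gamma,y)^{-1}).
\]
As $\Gamma$ is countable, this is a genuine action after discarding an invariant null subset of $Y$. By assumption, $|\gamma|\le\delta$ for $\gamma\in F$. The induced action of $G$ on $G/\Gamma\times Y\times\Delta=X\times\Delta$ is by elements of $\mathcal G(X)$, and it lies over $\Ind_\Gamma^G(\alpha)$.

\smallskip
{\bf Step 1.} {\it We have $|g|\le2\delta$ for all $g\in Q$.}

If $p(s)$ and $p(gs)$ both lie in $C$, then $c(g,s)\in F$. This holds for all $s$ outside a set of measure at most $\delta$. Hence $|g|=\int|c(g,s)|\,dm(s)\le2\delta$.

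\smallskip
{\bf Step 2.} {\it We have $|h|<1/8$ for all $h\in G_2$.}

The set $E=\dom(B\cap hB)$ has measure $1-|h|$. If $g\in Q_1$, then $g$ commutes with $h$, so $gE=\dom(gB\cap hgB)$ and
\[
\mu(E\setminus gE)\le\lambda(B\setminus gB)+\lambda(hB\setminus hgB)=2|g|\le4\delta.
\]
By \eqref{gap}, no $h\in G_2$ has $|h|\in[1/8,1/4]$. Since $|\cdot|$ is subadditive and symmetric, it follows that $\{h\in G_2\mid |h|<1/8\}$ is a subgroup. It contains $Q_2$ by Step 1, so it is $G_2$.

\smallskip
{\bf Step 3.} {\it There is a $G$-invariant full graph $A$ with $\lambda(B\setminus A)\le1/4$.}

Step 2 and Lemma \ref{vote} give a $G_2$-invariant graph $A$ with $\lambda(B\setminus A)\le1/4$. For $g\in Q_1$, the graph $A\cap gA$ is also $G_2$-invariant, and
\[
\lambda(A\cap gA)\ge1-\lambda(B\setminus A)-\lambda(B\setminus gB)-\lambda(gB\setminus gA)\ge1/2-2\delta>0.
\]
Since $G_2\car X$ is ergodic, $\lambda(A\cap gA)=\mu(\dom(A\cap gA))=1$. Thus $A$ is full and $gA=A$. As $Q_1$ generates $G_1$, the graph $A$ is $G$-invariant.

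\smallskip
By \eqref{ind}, $A=G/\Gamma\times A_0$ with $A_0\subset Y\times\Delta$ invariant under $\Gamma$. Then $A_0$ is the graph of a map $f:Y\to\Delta$ with $\nu(\{f\ne e\})\le1/4$. Its invariance means that $f(\gamma y)=w_1(\gamma,y)f(y)w_2(\gamma,y)^{-1}$, as required. \hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}\label{sec3}

Let $F$ and $\delta$ be given by Theorem \ref{B} for the action $\Gamma\car K$. Since $\Delta$ is countable, there is $n$ such that each of the finitely many maps $w(\gamma,\cdot)$, $\gamma\in F$, agrees with a function of $r_n(x)$ outside a set of measure at most $\delta/2$. The open subgroup $L=\ker r_n$ then satisfies
\begin{equation}\label{close}
m_K(\{x\mid w(\gamma,xt^{-1})\ne w(\gamma,x)\})\le\delta\quad\text{for all $\gamma\in F$ and $t\in L$.}
\end{equation}
For each $t\in L$, apply Theorem \ref{B} to the cocycles $w(\gamma,xt^{-1})$ and $w(\gamma,x)$. We get $f_t:K\to\Delta$ such that $m_K(\{f_t\ne e\})\le1/4$ and
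\begin{equation}\label{ft}
w(\gamma,xt^{-1})f_t(x)=f_t(\gamma x)w(\gamma,x)\quad\text{for all $\gamma\in\Gamma$ and almost every $x$.}
\end{equation}
Define elements of $\mathcal G(K)$ by
\[
W_\gamma(x,a)=(\gamma x,w(\gamma,x)a),\qquad T_t(x,a)=(xt^{-1},f_t(x)a).
\]
Then $|T_t|\le1/4$, and \eqref{ft} says that $T_t$ commutes with every $W_\gamma$. We claim that
\begin{equation}\label{law}
T_sT_t=T_{st}\quad\text{for all }s,t\in L.
\end{equation}
Indeed, $S=T_{st}^{-1}T_sT_t$ has the form $S(x,a)=(x,u(x)a)$, and $m_K(\{u\ne e\})=|S|\le3/4$. As $S$ commutes with $W_\gamma$, we have $u(\gamma x)w(\gamma,x)=w(\gamma,x)u(x)$. So the non-null set $\{u=e\}$ is $\Gamma$-invariant. It is co-null because $\Gamma$ is dense in $K$, and \eqref{law} follows.

We can therefore apply Lemma \ref{vote} to the group $H=\{T_t\mid t\in L\}$. It gives an $H$-invariant graph $A$ with $\lambda(A)\ge1/2$. The domain of $A$ is invariant under right translation by $L$, so it contains a coset $x_0L$, up to a null set. Let $A_1$ be the part of $A$ over $x_0L$. By density, there are $\gamma_1,\dots,\gamma_k\in\Gamma$ such that the cosets $\gamma_ix_0L$ partition $K$. Then $\bigcup_iW_{\gamma_i}A_1$ is a full graph, and it is $H$-invariant because $H$ commutes with each $W_{\gamma_i}$. In other words, it is the graph of a map $\varphi:K\to\Delta$ such that
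\begin{equation}\label{phi}
\varphi(xt^{-1})=f_t(x)\varphi(x)\quad\text{for all $t\in L$ and almost every $x$.}
\end{equation}

Put $w'(\gamma,x)=\varphi(\gamma x)^{-1}w(\gamma,x)\varphi(x)$. By \eqref{phi} and \eqref{ft}, for all $\gamma\in\Gamma$, $t\in L$ and almost every $x$,
\[
w'(\gamma,xt^{-1})=\varphi(\gamma x)^{-1}f_t(\gamma x)^{-1}w(\gamma,xt^{-1})f_t(x)\varphi(x)=w'(\gamma,x).
\]
Hence $w'(\gamma,\cdot)$ is almost everywhere equal to a constant $w_0(\gamma,xL)$ on each coset $xL$. The cosets have positive measure, so $w_0$ inherits the cocycle identity from $w'$. Since $K/L=K_n$, the theorem is proved. \hfill$\blacksquare$

\section{Proof of Corollary \ref{C}}

View the given cocycle as a cocycle $w:\Gamma\times K\to\Delta$ which is invariant under right translation by $M$. Choose $n$ as in Section \ref{sec3}, but now put $L=M\ker r_n$. If $t=t_1t_2$ with $t_1\in M$ and $t_2\in\ker r_n$, then $w(\gamma,xt^{-1})=w(\gamma,xt_2^{-1})$. So \eqref{close} still holds, and in \eqref{ft} we may take $f_t\equiv e$ for $t\in M$. The rest of the argument used only that $L$ is an open subgroup. By \eqref{phi}, the resulting map $\varphi$ descends to $K/M$, while $w'$ factors through $\Gamma\times K/L=\Gamma\times K_n/r_n(M)$. \hfill$\blacksquare$

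\end{document}
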